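\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Ell{\mathcal{E}}
\DeclareMathOperator\re{Re}

\begin{document}

\title[Dimension free bounds for higher order semigroups]{Dimension free $L^p$ bounds for higher order elliptic semigroups on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semigroup generated by an elliptic operator of order~$2m$, with bounded measurable coefficients, a nonnegative potential, and Dirichlet conditions on an arbitrary open subset of~$\R^n$, is bounded on $L^p$ whenever $\abs{\frac1p-\frac12}\leq\frac cm$. The number $c$ depends only on the ellipticity ratio, and the bound is independent of the dimension, the set and the potential. The classical range $\abs{\frac1p-\frac12}\leq\frac mn$ of Davies, by contrast, shrinks to a point as $n\to\infty$.

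We also show that the two ranges together are optimal up to an absolute factor. If $\abs{\frac1p-\frac12}>\frac mn+\frac\pi m$, then boundedness fails for the polyharmonic operator on some bounded open set.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the $L^p$ theory of the operators
\begin{equation}\label{eqn:H}
Hu=(-1)^m\operatorname{div}^m(A\nabla^m u)+Vu
\end{equation}
with Dirichlet boundary conditions on an open set $\Omega\subseteq\R^n$. Nothing is assumed about~$\Omega$. The potential $V$ is nonnegative and locally integrable in~$\Omega$. The coefficients $A$ are complex and measurable, and for some $0<\lambda\leq1$ they satisfy
\begin{equation}\label{eqn:elliptic}
\re\langle A(x)\zeta,\zeta\rangle\geq\lambda\abs\zeta^2,
\qquad
\abs{A(x)\zeta}\leq\abs\zeta
\end{equation}
for all $x\in\Omega$ and all tensors $\zeta$ of order~$m$. The model case is $A=I$ and $V=0$. Then $H$ is the polyharmonic operator $(-\Delta)^m$, which we denote by~$H_\Omega$.

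The semigroup $e^{-tH}$ is contractive on $L^2(\Omega)$, and a basic problem is to find the exponents $p$ for which it is bounded on $L^p(\Omega)$. If $n>2m$, then the method of Davies \cite{Dav95,Dav97B} gives boundedness for
\begin{equation}\label{eqn:Davies}
\Bigl\lvert\frac1p-\frac12\Bigr\rvert\leq\frac mn.
\end{equation}
This is the range of the Sobolev embedding, and it collapses to $p=2$ as $n\to\infty$. Davies showed in \cite{Dav97A} that it cannot be enlarged for the class of all elliptic operators with measurable coefficients. His examples use coefficients chosen to suit $n$ and~$p$. They do not decide whether the range collapses when the ellipticity ratio is fixed, or even whether it collapses for $(-\Delta)^m$ on rough sets.

Our first main result says that it does not.

\begin{thm}\label{thm:main}
For each $\lambda\in(0,1]$ there is a number $c_\lambda\in(0,1/4]$ with the following property. Let $m$, $n\geq1$, let $\Omega\subseteq\R^n$ be open, let $0\leq V\in L^1_{loc}(\Omega)$, and let $A$ satisfy~\eqref{eqn:elliptic}. If
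\begin{equation}\label{eqn:range}
\Bigl\lvert\frac1p-\frac12\Bigr\rvert\leq\frac{c_\lambda}{m},
\end{equation}
then
\begin{equation}\label{eqn:main}
\norm{e^{-tH}f}_{L^p(\Omega)}+\abs z\,\norm{(H+z)^{-1}f}_{L^p(\Omega)}
\leq C(m,\lambda)\norm f_{L^p(\Omega)}
\end{equation}
for all $f\in L^2(\Omega)\cap L^p(\Omega)$, all $t>0$, and all $z\neq0$ with $\abs{\arg z}\leq\pi/2+\lambda/4$. The constant $C(m,\lambda)$ depends only on $m$ and~$\lambda$.
\end{thm}

The theorem yields integrability of solutions that is not visible from the Sobolev embedding.

\begin{cor}\label{cor:smoothing}
Let $H$ be as in Theorem~\ref{thm:main}, and let $0\leq\frac12-\frac1p<\frac{c_\lambda}m$. Then
\begin{equation*}
\norm{e^{-tH}f}_{L^p(\Omega)}\leq C(m,n,\lambda,p)\,t^{-\frac n{2m}(\frac12-\frac1p)}\norm f_{L^2(\Omega)}.
\end{equation*}
In particular, every eigenfunction of $H$ lies in $L^p(\Omega)$.
\end{cor}

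Our second main result measures the true range for the model operator. Let $p(m,n)\in[2,\infty]$ be the supremum of the numbers $p\in[2,\infty)$ such that
\begin{equation}\label{eqn:property}
\sup_{0<t\leq1}\norm{e^{-tH_\Omega}}_{L^p(\Omega)\to L^p(\Omega)}<\infty
\quad\text{for every bounded open }\Omega\subset\R^n.
\end{equation}

\begin{thm}\label{thm:critical}
There is an absolute constant $c>0$ such that, if $n>2m$, then
\begin{equation}\label{eqn:critical}
\max\Bigl(\frac mn,\frac cm\Bigr)
\leq\frac12-\frac1{p(m,n)}
\leq\frac mn+\frac\pi m.
\end{equation}
\end{thm}

Thus $\frac12-\frac1{p(m,n)}$ is comparable to $\frac mn+\frac1m$, with absolute constants, and there is a transition when $n$ is of the order of~$m^2$. If $n/m^2\to0$, then the ratio of the true width to the width in~\eqref{eqn:Davies} tends to~$1$. If $n>m^2/c$, then \eqref{eqn:Davies} is not optimal and the true width is of order~$1/m$. In particular, the dependence on $m$ in~\eqref{eqn:range} cannot be improved.

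We do not find the exact value of $p(m,n)$. We have not tried to optimize~$c$, and the upper bound in~\eqref{eqn:critical} carries information only when it is less than~$1/2$.

\subsection{Earlier results on $L^p$ bounds}

If $n<2m$, then the heat kernel satisfies Gaussian bounds and every $p$ is allowed; see \cite{Dav95} and the survey \cite{Dav97B}. In higher dimensions, the interval on which the semigroup is bounded takes over the role of the kernel bounds. By the work of Blunck and Kunstmann \cite{BluK03,BluK04} and Auscher \cite{Aus07}, it governs the holomorphic functional calculus and, for $p<2$, the Riesz transform.

For $m=1$, an interval independent of $n$ is known. Testing the equation against $\abs u^{p-2}u$ shows that $e^{-tH}$ is contractive on $L^p$ for $p$ near~$2$. See Cialdea and Maz'ya \cite{CiaM05} and Carbonaro and Dragi\v cevi\'c \cite{CarD20}. This argument has no higher order counterpart: Langer and Maz'ya \cite{LanM99} proved that a differential operator of order greater than two does not generate a contraction semigroup on $L^p$ for any $p\neq2$.

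For $m\geq2$ one can go beyond~\eqref{eqn:Davies} under further assumptions. If $\Omega=\R^n$ and $V=0$, then Meyers's perturbation argument \cite{Mey63} enlarges the interval; see \cite{Aus07}. Gaussian bounds for constant coefficient operators with potentials of Kato type were proven by Deng, Ding and Yao \cite{DenDY14}. On arbitrary open sets, Maz'ya's weighted positivity method gives bounded solutions to the polyharmonic Dirichlet problem when $m=2$ and $5\leq n\leq7$, and when $m\geq3$ and $2m<n\leq2m+2$; see \cite{Maz02}.

In the other direction, Li \cite{Li26} recently constructed domains on which the polyharmonic Dirichlet problem with a smooth right hand side has an unbounded solution, for $m=2$, $n\geq9$ and for $m\geq3$, $n\geq2m+3$. So a rough boundary alone can destroy the $L^\infty$ theory. Theorem~\ref{thm:critical} describes how much of the $L^p$ theory it can destroy.

\subsection{Higher integrability without balls}

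Estimates for $p>2$ are usually derived from $L^2$ estimates through reverse H\"older inequalities on balls and a real variable argument, such as that of Shen \cite{She05,She06}. The Sobolev inequality and the doubling constant both bring in the dimension. In addition, a reverse H\"older inequality for $\nabla^m u$ at the boundary calls for some thickness of the complement of~$\Omega$.

We replace averages over balls by Gaussian averages. Let $P_s=e^{s\Delta}$, let $(H+z)u=f$, and consider
\begin{equation*}
X(s)=\norm{P_s\abs u^2}_{L^{p/2}(\R^n)}.
\end{equation*}
The logarithmic derivative of $X$ singles out a frequency~$B$. We construct a weight $W$ which detects a definite part of $X(s)$, and whose logarithm has gradient of size $(p-2)B$. If $p-2$ is small compared with $1/m$, then the Caccioppoli inequality with weight $W$ shows that $u$ oscillates at a frequency much smaller than~$B$. Therefore $X$ decays much more slowly on $[s,es]$ than it does at the point~$s$, up to a fixed factor. This forces $X(s)$ to grow no faster than $s^{-Cm}$ as $s\to0$, with $C$ independent of~$n$. Interpolation with the energy estimate removes the growth.

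Several of the ingredients are classical. Conjugation by exponential weights is the method of \cite{Dav95}. Differentiation of $L^r$ norms along the heat flow and the gradient bound~\eqref{eqn:Hermite} below are standard tools for dimension free inequalities; see \cite{BakGL14}. The majorant $\Psi$ in Section~\ref{sec:weight} serves as a dimension free substitute for Peetre's maximal function. The counterexample combines the complex indicial roots of $(-\Delta)^m+\kappa\abs x^{-2m}$, studied by Gesztesy and Hunziker \cite{GesH24}, with the approximation of potentials by small holes due to Marchenko and Khruslov \cite{MarK74} and Cioranescu and Murat \cite{CioM82}. We prove the versions that we need.

\subsection{Outline}

Section~\ref{sec:dfn} fixes notation and reduces the bound~\eqref{eqn:main} to a resolvent estimate. Section~\ref{sec:weighted} contains the weighted $L^2$ estimates, and Section~\ref{sec:weight} constructs the weights. Theorem~\ref{thm:main} and Corollary~\ref{cor:smoothing} are proven in Section~\ref{sec:Lp}. In Section~\ref{sec:counter} we build the counterexample and complete the proof of Theorem~\ref{thm:critical}.

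\section{Definitions}\label{sec:dfn}

Throughout Sections~\ref{sec:dfn}--\ref{sec:Lp}, the letters $C$, $C_0$ and $C_1$ denote constants that depend only on~$\lambda$, and $C_m$ denotes a constant that depends only on $\lambda$ and~$m$. Dependence on $n$ is always displayed.

\subsection{Tensors and function spaces}

We write $\norm{\,\cdot\,}_p$ for the norm of $L^p(\R^n)$. Functions on $\Omega$ are extended by zero. The space $H^m_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $H^m(\R^n)$.

The symbol $\nabla^ju$ denotes the tensor of all $n^j$ derivatives $\partial_{i_1}\cdots\partial_{i_j}u$, with the Euclidean norm. This normalization matters, because it makes the following facts free of dimensional constants. The norm of a tensor product is the product of the norms, and so
\begin{equation}\label{eqn:Leibniz}
\abs{\nabla^m(gw)-g\nabla^mw}\leq\sum_{j=1}^m\binom mj\abs{\nabla^jg}\,\abs{\nabla^{m-j}w}.
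\end{equation}
With the unitary Fourier transform that takes $\nabla$ to $i\xi$, we have $\norm{\nabla^jw}_2=\norm{\abs\xi^j\widehat w}_2$. Hence, if $b>0$ and
\begin{equation*}
E_b(w)=\bigl(\norm{\nabla^mw}_2^2+b^{2m}\norm w_2^2\bigr)^{1/2},
\end{equation*}
then
\begin{equation}\label{eqn:intermediate}
b^j\norm{\nabla^{m-j}w}_2\leq E_b(w)\quad\text{for }0\leq j\leq m.
\end{equation}

\subsection{Elliptic operators}

The operator $H$ in~\eqref{eqn:H} is the maximal accretive operator on $L^2(\Omega)$ associated with the closed sectorial form
\begin{equation*}
\mathfrak a(u,v)=\int_\Omega\langle A\nabla^mu,\nabla^mv\rangle+Vu\overline v,
\qquad
\mathcal D=\{u\in H^m_0(\Omega):V^{1/2}u\in L^2(\Omega)\}.
\end{equation*}
Let $\Ell(m,n,\lambda)$ be the class of all such operators, as $\Omega$, $A$ and $V$ vary. It is closed under taking adjoints. It is also invariant under scaling: if $H$ is in the class and $\rho>0$, then a dilation conjugates $\rho H$ to another member of the class.

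Let $\Sigma=\{z\neq0:\abs{\arg z}\leq\pi/2+\lambda/4\}$. Given $z\in\Sigma$ with $\abs z=1$, put $\gamma=\lambda/2$ if $\arg z\geq0$ and $\gamma=-\lambda/2$ otherwise. Then
\begin{equation}\label{eqn:rotate}
\re\bigl(e^{-i\gamma}\langle A\zeta,\zeta\rangle\bigr)\geq\frac\lambda2\abs\zeta^2,
\qquad
\re(e^{-i\gamma}V)\geq0,
\qquad
\re(e^{-i\gamma}z)\geq\sin\frac\lambda4\geq\frac\lambda5.
\end{equation}
By the Lax--Milgram lemma, $u=(H+z)^{-1}f$ exists for all $f\in L^2(\Omega)$, and
\begin{equation}\label{eqn:energy}
E_1(u)\leq C\norm f_2.
\end{equation}

\begin{lem}\label{lem:reduction}
Let $2\leq q<\infty$ and $N\geq1$. Suppose that $\norm{(H+z)^{-1}f}_q\leq N\norm f_q$ for all $H\in\Ell(m,n,\lambda)$, all $z\in\Sigma$ with $\abs z=1$, and all $f\in L^2(\Omega)\cap L^q(\Omega)$. Then the bound~\eqref{eqn:main} holds, with constant $CN$, for all $H\in\Ell(m,n,\lambda)$ and all $p$ with $\abs{\frac1p-\frac12}\leq\frac12-\frac1q$.
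\end{lem}

\begin{proof}
Duality and the Riesz--Thorin theorem give the resolvent bound in $L^p$ for $\abs z=1$, and scaling gives it for all $z\in\Sigma$. The bound on the semigroup follows from the formula
\begin{equation*}
e^{-tH}=\frac1{2\pi i}\int e^{tz}(H+z)^{-1}\,dz,
\end{equation*}
where the integral is over the boundary of $\{z\in\Sigma:\abs z\geq1/t\}$.
\end{proof}

\subsection{Gaussian averages}

Let $Z$ be a standard Gaussian vector in~$\R^n$, and put
\begin{equation*}
P_tg(x)=e^{t\Delta}g(x)=\E\,g(x+\sqrt{2t}\,Z).
\end{equation*}
If $g$ is a bounded vector valued function and $k\geq0$, then
\begin{equation}\label{eqn:Hermite}
\abs{\nabla^kP_tg}^2\leq k!\,(2t)^{-k}P_t\abs g^2.
\end{equation}
Indeed, for a multiindex $\alpha$ of length $k$ we have $\partial^\alpha P_tg(x)=(2t)^{-k/2}\,\E[g(x+\sqrt{2t}\,Z)h_\alpha(Z)]$, where the Hermite polynomials $h_\alpha$ are orthogonal and $\E h_\alpha(Z)^2=\alpha!$. The derivative $\partial^\alpha$ occurs $k!/\alpha!$ times in~$\nabla^k$. Thus \eqref{eqn:Hermite} is Bessel's inequality.

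\section{Weighted estimates for the resolvent}\label{sec:weighted}

Apart from~\eqref{eqn:energy}, the equation enters the proof of Theorem~\ref{thm:main} only through the estimates of this section. Define $\delta\in(0,1/20]$ by $e^{2\delta}=1+\lambda/10$.

\begin{defn}\label{dfn:admissible}
Let $b>0$. A smooth function $\varphi:\R^n\to\R$ is \emph{$b$-admissible} if it is bounded above and
\begin{equation*}
\abs{\nabla^j\varphi}\leq\delta\,j!\,\Bigl(\frac b{2m}\Bigr)^j
\quad\text{for }1\leq j\leq m.
\end{equation*}
\end{defn}

Translates of $b$-admissible functions are $b$-admissible. If $\varphi$ is $b$-admissible, then $e^\varphi$ and its derivatives up to order $m$ are bounded, and so multiplication by $e^\varphi$ preserves~$\mathcal D$.

\begin{lem}\label{lem:commutator}
If $\varphi$ is $b$-admissible and $w\in H^m(\R^n)$, then
\begin{equation*}
\norm{e^{\mp\varphi}\nabla^m(e^{\pm\varphi}w)-\nabla^mw}_2\leq(e^\delta-1)E_b(w).
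\end{equation*}
\end{lem}

\begin{proof}
Consider the function of one variable
\begin{equation*}
\Phi(y)=\exp\Bigl(\delta\sum_{i=1}^\infty\Bigl(\frac{by}{2m}\Bigr)^i\Bigr),
\qquad\abs y<\frac{2m}b.
\end{equation*}
Its Taylor coefficients are nonnegative, and $\Phi(m/b)=e^\delta$. By Fa\`a di Bruno's formula, $e^{\mp\varphi}\nabla^je^{\pm\varphi}$ is a sum, over the partitions of $\{1,\dots,j\}$, of tensor products of derivatives of~$\pm\varphi$. Comparing term by term with the same formula for~$\Phi$ gives
\begin{equation*}
\abs{e^{\mp\varphi}\nabla^je^{\pm\varphi}}\leq\Phi^{(j)}(0)\quad\text{for }1\leq j\leq m.
\end{equation*}
By \eqref{eqn:Leibniz}, \eqref{eqn:intermediate} and the bound $\binom mj\leq m^j/j!$, the norm in the lemma is at most
\begin{equation*}
\sum_{j=1}^m\frac{\Phi^{(j)}(0)}{j!}\Bigl(\frac mb\Bigr)^jE_b(w)
\leq\bigl(\Phi(m/b)-1\bigr)E_b(w).\qedhere
\end{equation*}
\end{proof}

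\begin{lem}\label{lem:weighted}
Let $H\in\Ell(m,n,\lambda)$, let $z\in\Sigma$ with $\abs z=1$, let $f\in L^2(\Omega)$, and let $u=(H+z)^{-1}f$. Let $\varphi$ be $b$-admissible and let $W=e^{2\varphi}$. There is a constant $C_0\geq1$ such that
\begin{align}
\label{eqn:weighted:low}
\int W\abs u^2\leq E_1(e^\varphi u)^2&\leq C_0\int W\abs f^2
&&\text{if }b\leq1,\\
\label{eqn:weighted:high}
\int W\abs{\nabla u}^2&\leq C_0b^2\int W(\abs u^2+\abs f^2)
&&\text{if }b\geq1.
\end{align}
\end{lem}

\begin{proof}
Let $w=e^\varphi u$. By Lemma~\ref{lem:commutator},
\begin{equation*}
e^\varphi\nabla^mu=\nabla^mw+R_-,
\qquad
e^{-\varphi}\nabla^m(Wu)=\nabla^mw+R_+,
\end{equation*}
where $\norm{R_\pm}_2\leq(e^\delta-1)E_b(w)$. Therefore
\begin{equation*}
\Bigl\lvert\int\langle A\nabla^mu,\nabla^m(Wu)\rangle-\int\langle A\nabla^mw,\nabla^mw\rangle\Bigr\rvert
\leq(e^{2\delta}-1)E_b(w)^2=\frac\lambda{10}E_b(w)^2.
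\end{equation*}
We test the equation $(H+z)u=f$ against $Wu\in\mathcal D$, multiply by $e^{-i\gamma}$, and take real parts. By~\eqref{eqn:rotate},
\begin{equation}\label{eqn:tested}
\frac{2\lambda}5\norm{\nabla^mw}_2^2+\frac\lambda5\norm w_2^2
\leq\frac\lambda{10}b^{2m}\norm w_2^2+\norm{e^\varphi f}_2\norm w_2.
\end{equation}
If $b\leq1$, this gives $E_1(w)\leq(10/\lambda)\norm{e^\varphi f}_2$, which is~\eqref{eqn:weighted:low}.

If $b\geq1$, then \eqref{eqn:tested} gives $E_b(w)\leq Cb^m(\norm w_2+\norm{e^\varphi f}_2)$. By~\eqref{eqn:intermediate} we have $\norm{\nabla w}_2\leq b^{1-m}E_b(w)$. Since $e^\varphi\nabla u=\nabla w-w\nabla\varphi$ and $\abs{\nabla\varphi}\leq b$, the bound~\eqref{eqn:weighted:high} follows.
\end{proof}

Davies's range is a quick consequence of~\eqref{eqn:weighted:low}. We include the argument because we need the result on arbitrary open sets.

\begin{prp}\label{prp:Davies}
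If $n>2m$ and $p$ satisfies~\eqref{eqn:Davies}, then the bound~\eqref{eqn:main} holds for all $H\in\Ell(m,n,\lambda)$, with a constant depending on $m$, $n$ and~$\lambda$.
\end{prp}

\begin{proof}
Let $q=2n/(n-2m)$, and let $u$ and $f$ be as in Lemma~\ref{lem:weighted}. If $\varepsilon=\varepsilon(m,n,\lambda)$ is small, then $\varphi_y(x)=-\varepsilon(1+\abs{x-y}^2)^{1/2}$ is $1$-admissible for each $y\in\R^n$. The Sobolev inequality, \eqref{eqn:weighted:low} and H\"older's inequality give
\begin{equation*}
\int e^{q\varphi_y}\abs u^q
\leq C(m,n,\lambda)\Bigl(\int e^{2\varphi_y}\abs f^2\Bigr)^{q/2}
\leq C(m,n,\lambda)\int e^{2\varphi_y}\abs f^q.
\end{equation*}
Integrate in $y$ and apply Lemma~\ref{lem:reduction}.
\end{proof}

\section{Construction of the weights}\label{sec:weight}

Let $G\geq0$ with $\norm G_2=1$, and let $0<\theta<1$. Among the weights with $\norm W_{1/\theta}\leq1$, the integral $\int WG^{2-2\theta}$ is maximized by $W=G^{2\theta}$, and the maximum is~$1$. That weight is too rough for Lemma~\ref{lem:weighted}. The next lemma produces a smooth competitor, at a cost which does not involve the dimension.

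\begin{lem}\label{lem:weight}
Let $0<\theta\leq1/2$ and $t>0$. Let $G\in H^1(\R^n)$ be nonnegative, with $\norm G_2=1$ and $\norm{\nabla G}_2=B$. Then there is a smooth function $\varphi$, bounded above, such that
\begin{equation}\label{eqn:weight:derivatives}
\abs{\nabla^j\varphi}\leq4\theta B\sqrt{(j-1)!}\,(2t)^{-(j-1)/2}\quad\text{for all }j\geq1,
\end{equation}
and such that $W=e^{2\varphi}$ satisfies
\begin{equation}\label{eqn:weight:size}
\norm W_{1/\theta}\leq1,
\qquad
\int WG^{2-2\theta}\geq\frac18\exp(-160\,\theta tB^2).
\end{equation}
\end{lem}

\begin{proof}
Note that $B>0$. Let $\widehat g$ be the restriction of $\widehat G$ to the ball $\abs\xi\leq2B$. By Plancherel's theorem,
\begin{equation*}
\norm{G-g}_2\leq\frac12,
\qquad
\norm{\nabla^jg}_2\leq(2B)^j.
\end{equation*}
Define
\begin{equation*}
\Psi=\Bigl(\sum_{j=0}^\infty(4B)^{-2j}\abs{\nabla^jg}^2\Bigr)^{1/2}.
\end{equation*}
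Because $\abs{\nabla^jg}\leq(2B)^j\norm{\widehat g}_1$, the series and its termwise gradient converge uniformly, and $\Psi$ is bounded. The function $g$ is real analytic and is not identically zero, so $\Psi>0$ everywhere. We have
\begin{equation}\label{eqn:Psi}
\Psi\geq\abs g,
\qquad
\norm\Psi_2^2\leq\frac43,
\qquad
\abs{\nabla\Psi}\leq\Bigl(\sum_{j=0}^\infty(4B)^{-2j}\abs{\nabla^{j+1}g}^2\Bigr)^{1/2}\leq4B\Psi.
\end{equation}

Let $\ell=\log(\Psi/2)$. Then $\ell$ is bounded above, $\abs{\nabla\ell}\leq4B$, and $\int e^{2\ell}\leq1$. We set
\begin{equation*}
\varphi=\theta P_t\ell.
\end{equation*}
The bound~\eqref{eqn:weight:derivatives} is \eqref{eqn:Hermite} applied to~$\nabla\ell$. By Jensen's inequality, $W^{1/\theta}=e^{2P_t\ell}\leq P_te^{2\ell}$, and so $\norm W_{1/\theta}\leq1$.

It remains to prove the lower bound. Let $\Gamma=\min(G,\Psi)$. Since $\Psi\geq\abs g$, we have $0\leq G-\Gamma\leq\abs{G-g}$. By~\eqref{eqn:Psi} we have $\abs{\nabla\Gamma}\leq\abs{\nabla G}+4B\Gamma$ almost everywhere. Thus
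\begin{equation*}
\frac12\leq\norm\Gamma_2\leq1,
\qquad
\norm{\nabla\Gamma}_2\leq5B.
\end{equation*}
The function $\Gamma^2$ lies in $W^{1,1}(\R^n)$ and $\nabla\ell$ is bounded. We may therefore integrate by parts to obtain
\begin{align*}
\int\Gamma^2(P_t\ell-\ell)
&=-\int_0^t\!\!\int\nabla(\Gamma^2)\cdot P_\sigma\nabla\ell\,dx\,d\sigma\\
&\geq-40\,tB^2\norm\Gamma_2\geq-80\,tB^2\norm\Gamma_2^2.
\end{align*}
Finally, $G^{2-2\theta}\geq\Gamma^2\Psi^{-2\theta}\geq\frac12\Gamma^2e^{-2\theta\ell}$. Jensen's inequality for the probability measure $\norm\Gamma_2^{-2}\,\Gamma^2\,dx$ gives
\begin{equation*}
\int WG^{2-2\theta}
\geq\frac12\int\Gamma^2e^{2\theta(P_t\ell-\ell)}
\geq\frac12\norm\Gamma_2^2\exp(-160\,\theta tB^2),
\end{equation*}
and \eqref{eqn:weight:size} follows.
\end{proof}

\section{$L^p$ estimates}\label{sec:Lp}

We now combine Lemmas~\ref{lem:weighted} and~\ref{lem:weight}. The heart of the matter is the following bound on the Gaussian averages of a solution. Young's inequality gives a bound of the same form with an exponent proportional to~$n$. The point is that the exponent here does not depend on~$n$.

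\begin{prp}\label{prp:growth}
There is a number $\eta\in(0,1]$, depending only on~$\lambda$, with the following property. Define $\theta$, $p_0$ and $k$ by
\begin{equation}\label{eqn:parameters}
\theta=\frac{\delta\eta}{8m}=1-\frac2{p_0},
\qquad
k=\frac{5m}\eta.
\end{equation}
Let $H\in\Ell(m,n,\lambda)$, let $z\in\Sigma$ with $\abs z=1$, let $f\in L^2(\Omega)\cap L^{p_0}(\Omega)$, and let $u=(H+z)^{-1}f$. Then
\begin{equation*}
\norm{(P_s\abs u^2)^{1/2}}_{p_0}\leq C_ms^{-k}\norm f_{p_0}\quad\text{for }0<s\leq1.
\end{equation*}
\end{prp}

\begin{proof}
The number $\eta$ will be chosen in Step~3. We may assume that $\norm f_{p_0}=1$, so that $u\neq0$. Let $r=p_0/2=1/(1-\theta)$, and put
\begin{equation*}
F_s=P_s\abs u^2,
\qquad
X(s)=\norm{F_s}_r.
\end{equation*}

\emph{Step 1. The frequency at scale~$s$.}
By Young's inequality,
\begin{equation}\label{eqn:apriori}
X(s)\leq(4\pi s)^{-n\theta/2}\norm u_2^2.
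\end{equation}
This bound will be used only qualitatively. The function $F_s$ is smooth, positive and bounded, and $\abs{\nabla F_s}^2/F_s\leq4P_s\abs{\nabla u}^2$ is integrable. Hence $G_s=(F_s/X(s))^{r/2}$ lies in $H^1(\R^n)$, with $\norm{G_s}_2=1$. Let $B(s)=\norm{\nabla G_s}_2>0$. Integration by parts gives
\begin{equation*}
\frac d{ds}\int F_s^r=-r(r-1)\int F_s^{r-2}\abs{\nabla F_s}^2=-4\theta B(s)^2X(s)^r.
\end{equation*}
Thus $X$ is continuously differentiable and strictly decreasing, and
\begin{equation}\label{eqn:kappa}
\kappa(s)\coloneqq-\frac{sX'(s)}{X(s)}=4\theta(1-\theta)sB(s)^2\geq2\theta sB(s)^2.
\end{equation}

\emph{Step 2. The weight at scale~$s$.}
Fix $s>0$, and write
\begin{equation*}
B=B(s),\qquad b=\eta B,\qquad t=\frac{2m^2}{b^2}.
\end{equation*}
Let $\varphi$ and $W=e^{2\varphi}$ be given by Lemma~\ref{lem:weight} with $G=G_s$. We have $(2t)^{-1/2}=b/(2m)$ and $4\theta B=\delta b/(2m)$, and so $\varphi$ is $b$-admissible by~\eqref{eqn:weight:derivatives}. Also, $G_s^{2-2\theta}=F_s/X(s)$ and $160\,\theta tB^2=40\delta m/\eta\leq2m/\eta$. Therefore \eqref{eqn:weight:size} gives
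\begin{equation}\label{eqn:detect}
X(s)\leq K\int WF_s,
\qquad\text{where }K=8e^{2m/\eta}.
\end{equation}
The exponents $r$ and $1/\theta$ are conjugate, so for every $\sigma>0$,
\begin{equation}\label{eqn:Holder}
\int WF_\sigma\leq X(\sigma),
\qquad
\int WP_\sigma\abs f^2\leq1.
\end{equation}

If $g\geq0$, then $\int WP_\sigma g=\E\int W(x+\sqrt{2\sigma}\,Z)g(x)\,dx$. We apply Lemma~\ref{lem:weighted} to the translates of~$\varphi$, take expectations, and use~\eqref{eqn:Holder}. The result is that, for every $\sigma>0$,
\begin{align}
\label{eqn:averaged:low}
\int WF_\sigma&\leq C_0&&\text{if }b\leq1,\\
\label{eqn:averaged:high}
\int WP_\sigma\abs{\nabla u}^2&\leq C_0b^2J(\sigma)&&\text{if }b\geq1,
\end{align}
where
\begin{equation*}
J(\sigma)=1+\int WF_\sigma.
\end{equation*}

\emph{Step 3. Comparison of two scales.}
Let $M=C_0K$, and suppose that $X(s)>M$. By \eqref{eqn:detect} and~\eqref{eqn:averaged:low} we must have $b>1$. In particular $B>1$, and \eqref{eqn:kappa} gives
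\begin{equation}\label{eqn:kappa:lower}
\kappa(s)\geq2\theta s\quad\text{whenever }X(s)>M.
\end{equation}
By~\eqref{eqn:weight:derivatives} we have $\abs{\nabla W}\leq8\theta BW$. The Cauchy--Schwarz inequality and \eqref{eqn:averaged:high} then give
\begin{align*}
\abs{J'(\sigma)}
&=\Bigl\lvert\int\nabla W\cdot P_\sigma\nabla\abs u^2\Bigr\rvert\\
&\leq16\,\theta B\Bigl(\int WF_\sigma\Bigr)^{1/2}\Bigl(\int WP_\sigma\abs{\nabla u}^2\Bigr)^{1/2}
\leq C_1\eta\,\theta B^2J(\sigma),
\end{align*}
where $C_1=16\sqrt{C_0}$. We choose $\eta=1/(2C_1)$. Integrating over $s\leq\sigma\leq es$ and using~\eqref{eqn:kappa}, we find that
\begin{equation*}
\log\frac{J(s)}{J(es)}\leq\frac{e-1}2\,\theta sB^2\leq\frac{\kappa(s)}2.
\end{equation*}
Together with \eqref{eqn:detect} and~\eqref{eqn:Holder}, this shows that
\begin{equation}\label{eqn:two:scales}
X(s)\leq Ke^{\kappa(s)/2}\bigl(1+X(es)\bigr)\quad\text{whenever }X(s)>M.
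\end{equation}

\emph{Step 4. Iteration.}
If $X(s)\leq M$ for all $s>0$, we are done. Otherwise, by~\eqref{eqn:apriori}, there is a unique $s_0$ with $X(s_0)=M$. Define
\begin{equation*}
h(\tau)=\log\frac{X(s_0e^{-\tau})}M\quad\text{for }\tau\geq0,
\qquad
h(\tau)=0\quad\text{for }\tau<0.
\end{equation*}
The function $h$ is nondecreasing. If $\tau>0$ and $s=s_0e^{-\tau}$, then $h'(\tau)=\kappa(s)$ and $1+X(es)\leq2Me^{h(\tau-1)}$. Since $\log(2K)\leq k$, the bound~\eqref{eqn:two:scales} becomes
\begin{equation*}
h(\tau)-h(\tau-1)\leq k+\frac12h'(\tau)\quad\text{for }\tau>0.
\end{equation*}
Let $T\geq0$ and integrate over $0<\tau<T+1$. We obtain
\begin{equation*}
h(T)\leq\int_T^{T+1}h(\tau)\,d\tau\leq k(T+1)+\frac12h(T+1).
\end{equation*}
By~\eqref{eqn:apriori}, $h$ grows at most linearly, so $2^{-i}h(T+i)\to0$ as $i\to\infty$. Iterating the last inequality therefore yields
\begin{equation}\label{eqn:h}
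h(T)\leq k\sum_{i=0}^\infty2^{-i}(T+i+1)=2k(T+2).
\end{equation}

We must still bound~$s_0$. By \eqref{eqn:kappa:lower} and~\eqref{eqn:h},
\begin{equation*}
\theta s_0\leq\int_0^12\theta s_0e^{-\tau}\,d\tau\leq h(1)\leq6k.
\end{equation*}
Thus $s_0\leq C_m$. Now $X(s)\leq M$ for $s\geq s_0$, while \eqref{eqn:h} says that $X(s)\leq Me^{4k}(s_0/s)^{2k}$ for $s\leq s_0$. In either case $X(s)\leq C_ms^{-2k}$ when $0<s\leq1$.
\end{proof}

The energy estimate gains a factor $s^{m/2}$ in~$L^2$. As $k$ is a fixed multiple of~$m$, interpolation removes the loss $s^{-k}$ and shortens the range of exponents by only a fixed factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$, $p_0$ and $k$ be as in~\eqref{eqn:parameters}. Let $z\in\Sigma$ with $\abs z=1$, and write $R=(H+z)^{-1}$. For $0<s\leq1$, define
\begin{equation*}
S=I-(I-P_1)^m,
\qquad
T_s=(I-P_{2s})^m-(I-P_s)^m.
\end{equation*}
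The sum $S+\sum_{i\geq1}T_{2^{-i}}$ telescopes, and it converges strongly to the identity on $L^2(\R^n)$.

The operator $T_s$ is a linear combination of the operators $P_{js}$, $1\leq j\leq2m$, with coefficients depending only on~$m$. Moreover, $\norm{P_{js}u}_{p_0}\leq\norm{(P_s\abs u^2)^{1/2}}_{p_0}$. The same remarks apply to~$S$, with $s=1$. By Proposition~\ref{prp:growth},
\begin{equation*}
\norm{SRf}_{p_0}\leq C_m\norm f_{p_0},
\qquad
\norm{T_sRf}_{p_0}\leq C_ms^{-k}\norm f_{p_0}.
\end{equation*}
Since $0\leq1-e^{-y}\leq\sqrt y$ for $y\geq0$, the symbol of $T_s$ is bounded by $(2s)^{m/2}\abs\xi^m$. By~\eqref{eqn:energy},
\begin{equation*}
\norm{SRf}_2\leq C\norm f_2,
\qquad
\norm{T_sRf}_2\leq C_ms^{m/2}\norm f_2.
\end{equation*}

Let $\vartheta=m/(4k+2m)=\eta/(20+2\eta)$, so that $(1-\vartheta)m/2-\vartheta k=m/4$. Define $p_1$ by $1/p_1=(1-\vartheta)/2+\vartheta/p_0$. By the Riesz--Thorin theorem,
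\begin{equation*}
\norm{SRf}_{p_1}\leq C_m\norm f_{p_1},
\qquad
\norm{T_sRf}_{p_1}\leq C_ms^{m/4}\norm f_{p_1}.
\end{equation*}
Summing over $s=2^{-i}$ gives $\norm{Rf}_{p_1}\leq C_m\norm f_{p_1}$ for all $f\in L^2(\Omega)\cap L^{p_1}(\Omega)$. Finally,
\begin{equation*}
\frac12-\frac1{p_1}=\frac{\vartheta\theta}2=\frac{c_\lambda}m,
\qquad\text{where }c_\lambda=\frac{\delta\eta^2}{16(20+2\eta)}
\end{equation*}
depends only on~$\lambda$. The theorem follows from Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smoothing}]
Let $p_1$ be as above. Because the form $\mathfrak a$ is sectorial, $e^{-H}$ maps $L^2$ to~$H^m$. It therefore maps $L^2$ to $L^q$ for some $q=q(m,n,\lambda)\in(2,p_1)$. It also maps $L^{p_1}$ to itself. Both bounds are uniform over $\Ell(m,n,\lambda)$.

Define $\rho\in(0,1)$ by $\frac1q-\frac1{p_1}=\rho(\frac12-\frac1{p_1})$, and define $q_j$ by $\frac1{q_j}-\frac1{p_1}=\rho^j(\frac12-\frac1{p_1})$. By interpolation, $e^{-H}$ maps $L^{q_j}$ to $L^{q_{j+1}}$. Choose $j\geq1$ with $q_j\geq p$. Then $e^{-jH}$ maps $L^2$ to $L^2\cap L^{q_j}\subset L^p$, and scaling gives the bound for all $t>0$.
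\end{proof}

\section{Counterexamples for the polyharmonic operator}\label{sec:counter}

This section is devoted to the upper bound in Theorem~\ref{thm:critical}. We first find a nonnegative potential for which the Dirichlet problem has a strongly singular solution, and then imitate the potential by small holes. Throughout, $n>2m$, $D$ is the open unit ball of~$\R^n$, and constants may depend on $m$ and~$n$. We fix a smooth function $\chi$ that is compactly supported in $\{\abs x<1/2\}$ and equals $1$ for $\abs x\leq1/4$.

Recall two standard consequences of the condition $n>2m$. The Hardy--Rellich inequality $\norm{\abs x^{-m}u}_2\leq C\norm{\nabla^mu}_2$ holds on $H^m_0(D)$, and $C_0^\infty(D\setminus\{0\})$ is dense in $H^m_0(D)$.

\begin{lem}\label{lem:Hardy}
Let $2<q<\infty$ and suppose that $\frac12-\frac1q\geq\frac mn+\frac\pi m$. Then there are $\kappa>0$, $f\in C_0^\infty(D)$ and $v\in H^m_0(D)\setminus L^q(D)$ such that
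\begin{equation*}
(-\Delta)^mv+\kappa\abs x^{-2m}v=f\quad\text{in }D\setminus\{0\}.
\end{equation*}
\end{lem}

\begin{proof}
The hypothesis forces $m\geq3$. Let $a_j=\frac n2-m+2j$ for $0\leq j\leq m-1$, so that $0<a_j<n$. Repeated use of the formula $-\Delta\abs x^\alpha=-\alpha(\alpha+n-2)\abs x^{\alpha-2}$ shows that, if $\alpha=m-\frac n2+\zeta$ with $\zeta\in\mathbb C$, then
\begin{equation*}
(-\Delta)^m\abs x^\alpha=Q(\zeta)\abs x^{\alpha-2m}\quad\text{for }x\neq0,
\qquad
Q(\zeta)=\prod_{j=0}^{m-1}(a_j^2-\zeta^2).
\end{equation*}
Take $\zeta=ine^{-i\omega/2}$ with $0\leq\omega\leq2\pi/m$. Each factor $a_j^2+n^2e^{-i\omega}$ is nonzero, and because $a_j<n$ its argument lies in $[-\omega,-\omega/2]$. The sum of these arguments is continuous in~$\omega$, vanishes at $\omega=0$, and is at most $-\pi$ at $\omega=2\pi/m$. So it equals $-\pi$ for some $\omega\in(0,2\pi/m]$. For this~$\omega$,
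\begin{equation*}
\kappa\coloneqq-Q(\zeta)>0,
\qquad
0<\re\zeta=n\sin\frac\omega2\leq\frac{\pi n}m.
\end{equation*}

Let $v=\chi\abs x^\alpha$. Then $(-\Delta)^mv+\kappa\abs x^{-2m}v$ vanishes for $0<\abs x<1/4$, and so it extends to a function $f\in C_0^\infty(D)$. We have $v\in H^m_0(D)$ because $\re\alpha>m-n/2$. We have $v\notin L^q(D)$ because $\re\alpha\leq m-n/2+\pi n/m\leq-n/q$.
\end{proof}

The next lemma is proven by the oscillating test function method of \cite{CioM82}.

\begin{lem}\label{lem:holes}
Let $V$ be continuous and positive on~$\overline D$, and let $f\in L^2(D)$. Let $u\in H^m_0(D)$ solve $(-\Delta)^mu+Vu=f$ in~$D$. Then there are open sets $\Omega_\varepsilon\subset D$ such that $H_{\Omega_\varepsilon}^{-1}(f\vert_{\Omega_\varepsilon})\to u$ in $L^2(D)$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Let $\alpha_j=2j-n<0$ for $1\leq j\leq m$, and put
\begin{equation*}
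U_0(x)=\sum_{j=1}^mc_j\abs x^{\alpha_j},
\qquad
c_j=\prod_{l\neq j}\frac{-\alpha_l}{\alpha_j-\alpha_l}.
\end{equation*}
By Lagrange interpolation, $\sum_jc_j=1$ and $\sum_jc_j\alpha_j^l=0$ for $1\leq l\leq m-1$. So the function $U$ that equals $1$ for $\abs x\leq1$ and $U_0$ for $\abs x\geq1$ is of class $C^{m-1}$ and lies in $H^m_{loc}(\R^n)$. The function $\abs x^{\alpha_j}$ is a positive multiple of the fundamental solution of $(-\Delta)^j$, and $c_m>0$. Hence
\begin{equation}\label{eqn:charge}
(-\Delta)^mU_0=\beta\delta_0+\text{derivatives of }\delta_0
\end{equation}
for some $\beta>0$, where $\delta_0$ is the Dirac mass.

Let $Q_i$ be the cubes of a grid of side $\varepsilon$ that are contained in~$D$, and let $x_i$ be their centers. Define $r_i$ by $\beta r_i^{n-2m}=V(x_i)\varepsilon^n$. For small $\varepsilon$ we have $r_i<\varepsilon/4$ for all~$i$. Put
\begin{equation*}
\Omega_\varepsilon=D\setminus\bigcup_i\overline{B(x_i,r_i)},
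\qquad
w_\varepsilon(x)=\sum_i\chi\Bigl(\frac{x-x_i}\varepsilon\Bigr)U\Bigl(\frac{x-x_i}{r_i}\Bigr).
\end{equation*}
In the rest of this proof, constants may also depend on~$V$. In $Q_i\cap\Omega_\varepsilon$ we have
\begin{equation}\label{eqn:corrector}
\abs{\nabla^jw_\varepsilon(x)}\leq Cr_i^{n-2m}\abs{x-x_i}^{2m-n-j}\quad\text{for }0\leq j\leq2m.
\end{equation}
It follows that $\norm{\nabla^mw_\varepsilon}_2^2\leq C\sum_ir_i^{n-2m}\leq C$ and that $\norm{w_\varepsilon}_1\leq C\varepsilon^{2m}$. Thus $w_\varepsilon\to0$ weakly in $H^m_0(D)$ and strongly in $H^{m-1}(D)$.

Let $g_\varepsilon=-(-\Delta)^mw_\varepsilon$ in~$\Omega_\varepsilon$, and let $g_\varepsilon=0$ elsewhere. This function is supported in the annuli $\varepsilon/4\leq\abs{x-x_i}\leq\varepsilon/2$, so $\abs{g_\varepsilon}\leq C$ by~\eqref{eqn:corrector}. The distribution $(-\Delta)^m[\chi(x/\varepsilon)U_0(x/r_i)]$ has compact support and total mass zero. By~\eqref{eqn:charge}, this means that
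\begin{equation*}
\int_{Q_i}g_\varepsilon=\beta r_i^{n-2m}=V(x_i)\abs{Q_i}.
\end{equation*}
Therefore $g_\varepsilon\to V$ weakly in $L^2(D)$.

The functions $u_\varepsilon=H_{\Omega_\varepsilon}^{-1}(f\vert_{\Omega_\varepsilon})$ are bounded in $H^m_0(D)$. Consider a sequence $\varepsilon\to0$ along which they converge to some~$u_*$, weakly in $H^m_0(D)$ and hence strongly in $H^{m-1}(D)$. Let $\psi\in C_0^\infty(D)$ be real valued. The function $\psi(1-w_\varepsilon)$ vanishes on the holes, so it lies in $H^m_0(\Omega_\varepsilon)$, and
\begin{equation}\label{eqn:oscillating}
\int\nabla^mu_\varepsilon\cdot\nabla^m\psi-\int\nabla^mu_\varepsilon\cdot\nabla^m(\psi w_\varepsilon)=\int f\psi(1-w_\varepsilon).
\end{equation}
By Leibniz's rule,
\begin{equation*}
\int\nabla^mu_\varepsilon\cdot\nabla^m(\psi w_\varepsilon)
=\int\nabla^m(\psi u_\varepsilon)\cdot\nabla^mw_\varepsilon+o(1)
=-\int g_\varepsilon\psi u_\varepsilon+o(1).
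\end{equation*}
Indeed, each error term in the first equality either contains a derivative of $w_\varepsilon$ of order less than~$m$, or pairs $\nabla^mw_\varepsilon$ with a sequence that converges strongly in~$L^2$. The second equality holds because $\psi u_\varepsilon\in H^m_0(\Omega_\varepsilon)$. Passing to the limit in~\eqref{eqn:oscillating}, we get
\begin{equation*}
\int\nabla^mu_*\cdot\nabla^m\psi+\int Vu_*\psi=\int f\psi.
\end{equation*}
So $u_*=u$, and the whole family converges to~$u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The lower bound in~\eqref{eqn:critical} follows from Proposition~\ref{prp:Davies} and from Theorem~\ref{thm:main} with $\lambda=1$. For the upper bound, suppose that \eqref{eqn:property} holds for some $p<\infty$ with $\frac12-\frac1p>\frac mn+\frac\pi m$. Choose $q\in(2,p)$ that satisfies the same inequality.

We claim that
\begin{equation}\label{eqn:uniform}
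\sup_{\Omega\subseteq D\text{ open}}\ \sup_{t>0}\norm{e^{-tH_\Omega}}_{L^p\to L^p}<\infty.
\end{equation}
If not, there are open sets $\Omega_j\subseteq D$ and times $t_j$ for which the norm is at least~$j$. Choose pairwise disjoint balls $B(y_j,\rho_j)\subset D$ with $\rho_j^{2m}t_j\leq1$, and let $\Omega=\bigcup_j(y_j+\rho_j\Omega_j)$. The operator $H_\Omega$ is the direct sum of the operators on the pieces. By scaling, the norm of $e^{-tH_\Omega}$ on $L^p(\Omega)$ is at least $j$ at time $t=\rho_j^{2m}t_j$. This contradicts~\eqref{eqn:property}.

For every open $\Omega\subseteq D$ we have $\norm{e^{-tH_\Omega}}_{L^2\to L^2}\leq e^{-\mu t}$, where $\mu>0$ is the first eigenvalue of~$H_D$. Interpolating with~\eqref{eqn:uniform} gives uniform exponential decay on~$L^q$. Integrating in~$t$, we find a number $N$ such that
\begin{equation}\label{eqn:inverse}
\norm{H_\Omega^{-1}g}_q\leq N\norm g_q
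\quad\text{for all open }\Omega\subseteq D\text{ and all }g\in L^q(\Omega).
\end{equation}

Let $\kappa$, $f$ and $v$ be given by Lemma~\ref{lem:Hardy}. Let $V_j=\min(j,\kappa\abs x^{-2m})$, and let $v_j\in H^m_0(D)$ solve $(-\Delta)^mv_j+V_jv_j=f$. By Lemma~\ref{lem:holes}, the bound~\eqref{eqn:inverse} and Fatou's lemma, $\norm{v_j}_q\leq N\norm f_q$. The functions $v_j$ are also bounded in $H^m_0(D)$. A subsequence therefore converges weakly to some $v_*\in H^m_0(D)\cap L^q(D)$, and
\begin{equation*}
\int\nabla^m(v-v_*)\cdot\nabla^m\psi+\kappa\int\abs x^{-2m}(v-v_*)\psi=0
\end{equation*}
for all $\psi\in C_0^\infty(D\setminus\{0\})$. By density and the Hardy--Rellich inequality, we may take $\psi=\overline{v-v_*}$. Thus $v=v_*\in L^q(D)$, which contradicts Lemma~\ref{lem:Hardy}.
\end{proof}

\end{document}
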